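\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mR}{\mathcal R}
\newcommand{\mL}{\mathscr L}
\newcommand{\mS}{\mathcal S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fE}{\mathfrak E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\pp}[2]{(\!(#1,#2)\!)}
\newcommand{\introsec}[1]{\par\refstepcounter{subsection}%
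 \addcontentsline{toc}{subsection}{\protect\numberline{\thesubsection}#1}%
 \bigskip\noindent\textit{\thesubsection.\ #1.}\quad\ignorespaces}

\begin{document}
\title{The Brownian Renormalization Group:\\[0.2cm]
Complete Spectrum and Universality to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Considera and Mailybaev introduced a renormalization group (RG) operator $\mR$ on path measures which fixes the Wiener measure. They showed that the integrated Wick powers $\fU_n$ of white noise are eigenvectors of its linearization $\mL$, and that these give the leading correction in Donsker's theorem for sub-Gaussian steps. We prove that $\mL$ has no other eigenvectors among Hida distributions, that its eigenvalues $2^{1-n/2}$ are algebraically simple, and that every orbit of $\mL$ has an asymptotic expansion in the $\fU_n$. We then solve the nonlinear problem: we find all fixed points of $\mR$, determine the basin of the Wiener measure among distributions of unit mass, and expand every orbit in this basin to all orders in norm. For Fr\'echet smooth observables we replace sub-Gaussianity by the existence of $M$ moments, which yields $M-2$ correction terms for an arbitrary initial path law. Finally, we treat observables, such as time integrals and solutions of stochastic differential equations, that lie outside the original test space. For these the eigenvalues are unchanged but have Fibonacci multiplicities, and we express all corrections through the enlarged family of eigenmodes.
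\end{abstract}

\tableofcontents

\section{Introduction}

\introsec{The Brownian fixed point}
The central limit theorem can be read as the stability of a fixed point. Adding two independent copies of a random variable and dividing by $\sqrt2$ preserves the Gaussian law and multiplies the $n$-th cumulant by
\[
\lambda_n=2^{1-n/2};
\]
see \cite{Sinai,Jona}. Considera and Mailybaev \cite{CM} recently lifted this picture to the space $\Omega$ of continuous real paths on $[0,1]$ that start at $0$. Their operator $\mR$ sends the law $\mu$ of a random path $X$ to the law of
\[
t\mapsto 2^{-1/2}\bigl(X'(2t\wedge1)+X''((2t-1)\vee0)\bigr),
\]
where $X',X''$ are independent copies of $X$. It fixes the law $\mu_\infty$ of Brownian motion $W$. If $X(t)=\zeta t$, then $\mR^N[\mu]$ is the law $\widetilde\mu_N$ of the rescaled polygonal random walk with $2^N$ steps distributed as $\zeta$.

In \cite{CM} the linearization $\mL$ of $\mR$ at $\mu_\infty$ is extended to a space $(\mS)^*$ of Hida distributions built on the Haar basis, and two main theorems are proved. By \cite[Theorem~1.2]{CM}, the eigenvalues of $\mL$ other than $2$ have modulus at most $\sqrt2$, eigenvectors with nonzero eigenvalue have chaos kernels supported on the diagonal, and
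\[
\fU_n=\int_0^1{:}\dot W(t)^n{:}\,dt
\qquad\text{satisfies}\qquad \mL\fU_n=\lambda_n\fU_n .
\]
By \cite[Theorem~1.3]{CM}, for centered sub-Gaussian $\zeta$ of unit variance, these eigenpairs give an expansion of the logarithm of the $S$-transform of $\widetilde\mu_N$, as well as the leading term of $\widetilde\mu_N-\mu_\infty$.

These results do not determine the spectrum, the basin of attraction, or the subleading terms of $\widetilde\mu_N-\mu_\infty$. They also exclude steps with polynomial tails, and observables as simple as $\int_0^1W_t\,dt$. The present paper addresses each of these points.

\introsec{Related work}
Edgeworth expansions in infinite dimensions have a long history. G\"otze obtained them for smooth functions of i.i.d.\ sums in Banach spaces \cite{G81}, and gave a general scheme with applications to the invariance principle \cite{G85}. Smooth functionals of random walk paths were studied by Barbour \cite{Barbour} through Stein's method, and by Wentzell \cite{Wentzell}, who derived one or two correction terms. Coutin and Decreusefond \cite{CD} reach all orders for the compensated Poisson process and for the linear interpolation of Brownian motion, with functionals that are smooth on a Besov--Liouville space. Their Poisson coefficients correspond to our $\fE_j$ below with all cumulants equal to one, and they remark that the Donsker case would combine their two expansions. For Markovian functionals, weak error expansions go back to Talay and Tubaro \cite{TT}.

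Thus we do not claim as new the existence of Edgeworth-type expansions for polygonal walks. What we add on the probabilistic side is the treatment of arbitrary initial path laws under a moment condition alone, and the expression of every coefficient through a complete set of RG eigenmodes.

On the first chaos, the dual of $\mL$ is a multiple of the transfer operator of the doubling map. The generalized spectrum of that operator is known, and it depends on the test space \cite{AT,CII}. Our two spectral theorems show a similar dependence on Wiener space. The use of Wick products as convolutions in Gaussian limit theorems appears in \cite{LS}, and the appearance of products of irrelevant fields in corrections to scaling goes back to Wegner \cite{Wegner}.

\introsec{Main results}
We use the spaces $(\mS)=\bigcap_p(\mS_p)$ and $(\mS)^*=\bigcup_p(\mS_{-p})$ of \cite{CM}, which are recalled in Section~\ref{sec:prelim}. For $U=\sum_nI_n(u_n)\in(\mS)^*$ put $c_n(U)=(u_n,\one^{\otimes n})$, and let $\rho_p=2^{1/2-p}$.

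\begin{theorem}[Complete spectral structure]\label{thm:spec}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textbf{Completeness.} The eigenvalues of $\mL$ on $(\mS)^*$ are exactly the numbers $\lambda_n$, $n\ge0$, and $\ker(\mL-\lambda_n)^k=\CC\,\fU_n$ for all $k\geq1$. For every other $z\ne0$, the operator $\mL-z$ is a bijection of $(\mS)^*$.
\item \textbf{Spectral expansion.} For $p>1/2$ and $M\ge0$ there is a constant $C$ such that, for all $U\in(\mS_{-p})$ and $N\geq1$,
\[
\Bigl\|\mL^NU-\sum_{n=0}^M\lambda_n^N\,c_n(U)\,\fU_n\Bigr\|_{-p}
\le C\bigl(\lambda_{M+1}^N+\rho_p^N\bigr)\|U\|_{-p}.
\]
\item \textbf{Spectrum along the Hilbert scale.} For $p>1/2$, the spectrum of the bounded operator $\mL$ on $(\mS_{-p})$ is $\{|z|\le\rho_p\}\cup\{\lambda_n:n\ge0\}$.
\end{enumerate}
\end{theorem}

In particular, every eigenkernel is a multiple of Lebesgue measure on the diagonal. This proves, in a stronger form, the conjecture on eigenkernels that closes \cite[Section~5]{CM}.

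The nonlinear map $\mR$ also extends to all of $(\mS)^*$; see \eqref{eq:RS}. We call $c_0(U)$ the \emph{mass} of $U$. If the mass is one, we define the \emph{endpoint cumulants} $\kappa_m=\kappa_m(U)$ by
\begin{equation}\label{eq:kappa}
\log SU(z\one)+\frac{z^2}2=\sum_{m\ge1}\frac{\kappa_m}{m!}z^m ,
\end{equation}
where $S$ is the $S$-transform. When $U$ is the law of $X$, these are the cumulants of $X(1)$. With $\diamond$ denoting the Wick product, define $\fE_j$ by the identity of formal power series
\begin{equation}\label{eq:E}
\exp^\diamond\Bigl(\sum_{m\ge3}\frac{\kappa_m}{m!}\,\theta^{m-2}\,\fU_m\Bigr)=\sum_{j\ge0}\theta^j\,\fE_j .
\end{equation}
Thus $\fE_0=\mu_\infty$, $\fE_1=\frac{\kappa_3}6\fU_3$ and $\fE_2=\frac{\kappa_4}{24}\fU_4+\frac{\kappa_3^2}{72}\fU_3\diamond\fU_3$. In general, $\fE_j$ lies in the chaoses of order at most $3j$. For $\kappa\in\CC$, define $\gamma_\kappa\in(\mS)^*$ by $S\gamma_\kappa(h)=\exp(\frac{\kappa-1}2\int_0^1h^2)$. When $\kappa\ge0$ this is the law of $\sqrt\kappa\,W$.

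\begin{theorem}[Global RG dynamics]\label{thm:global}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textbf{Expansion to all orders.} Let $U\in(\mS)^*$ have unit mass and $\kappa_1=0$. For every $M\ge2$ there is $q$ such that
\[
\Bigl\|\mR^N[U]-\gamma_{\kappa_2}\diamond\sum_{j=0}^{M-2}2^{-Nj/2}\,\fE_j\Bigr\|_{-q}=O(\lambda_{M+1}^N).
\]
\item \textbf{Basin and fixed points.} For $U\in(\mS)^*$ of unit mass, $\mR^N[U]\to\mu_\infty$ in $(\mS)^*$ if and only if $\kappa_1=0$ and $\kappa_2=1$. The nonzero fixed points of $\mR$ in $(\mS)^*$ are exactly the $\gamma_\kappa$, $\kappa\in\CC$.
\end{enumerate}
\end{theorem}

Neither positivity of $U$ nor closeness to $\mu_\infty$ is assumed. Taking for $U$ the law of $t\mapsto\zeta t$ recovers both parts of \cite[Theorem~1.3]{CM}. The Wick products in \eqref{eq:E} cannot be omitted. For $\Phi=I_6(\one^{\otimes6})$ and $\kappa_3\neq0$, the leading correction is $10\kappa_3^2\,2^{-N}$, and it comes from $\fU_3\diamond\fU_3$, which is not an eigenvector. This qualifies the informal statement in \cite[Remark~8.9]{CM} that only eigenmodes occur as corrections.

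The test space $(\mS)$ is tied to the dyadic grid. For instance, the kernel $1-t$ of $\int_0^1W_t\,dt$ has Haar coefficients $2^{-3j/2}/4$ at level $j$, so this functional is not even in $(\mS_1)$. We therefore consider a second class of observables. Let $\Sigma_n=\{0\le t_1\le\dots\le t_n\le1\}$.

\begin{definition}
A functional $\Phi=\sum_nI_n(f_n)\in L^2(\mu_\infty)$ has \emph{dyadic kernels} if $f_n\in\mS^{\hat\otimes n}$ for all $n$. It has \emph{smooth kernels} if $\varphi_n:=n!\,f_n|_{\Sigma_n}$ belongs to $C^\infty(\Sigma_n)$ for all $n$.
\end{definition}

Smoothness across the diagonals is not required. A \emph{word} is a nonempty sequence $\ba=a_1\cdots a_n$ of nonnegative integers, and its \emph{weight} is $w(\ba)=\sum_i(2a_i+1)$. Let $\ba^1,\dots,\ba^j$ be words of lengths $n_1,\dots,n_j$ whose concatenation is $a_1\cdots a_n$. For $\Phi$ with smooth kernels, set
\begin{equation}\label{eq:V}
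\fV_{\ba^1|\cdots|\ba^j}(\Phi)=\int_{\Sigma_j}
(\partial_1^{a_1}\cdots\partial_n^{a_n}\varphi_n)
(\underbrace{t_1,\dots,t_1}_{n_1},\dots,\underbrace{t_j,\dots,t_j}_{n_j})\,dt .
\end{equation}
For the single word made of $n$ zeros, this is the formula for the action of $\fU_n$. For $j\ge2$, it is a time-ordered product of $\fV_{\ba^1},\dots,\fV_{\ba^j}$. Finite chaos sums with smooth kernels form a space $\mathcal T$, whose dual is $\mathcal T^*=\CC\times\prod_{n\ge1}C^\infty(\Sigma_n)'$.

\begin{theorem}[Spectrum for smooth kernels]\label{thm:smooth}
The eigenvalues of $\mL$ on $\mathcal T^*$ are exactly the numbers $\lambda_w$, $w\ge0$, and none has a nontrivial Jordan block. The eigenspace of $\lambda_0$ is $\CC\mu_\infty$. For $w\ge1$, the eigenspace of $\lambda_w$ has the basis $\{\fV_\ba:w(\ba)=w\}$, so its dimension is the $w$-th Fibonacci number $1,1,2,3,5,\dots$
\end{theorem}

Our last theorem concerns ordinary expectations and needs no exponential moments. Let $\mathcal C_M$ be the space of infinitely Fr\'echet differentiable $\Phi:\Omega\to\R$ such that
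\[
\|\Phi\|_{(j)}:=\max_{0\le l\le j}\ \sup_{\w\in\Omega}\frac{\|\nabla^l\Phi(\w)\|}{(1+|\w|_\infty)^M}<\infty
\qquad\text{for all }j .
\]

\begin{theorem}[Universality under finite moments]\label{thm:moments}
Let $M\ge3$ be an integer, let $\Phi\in\mathcal C_M$, and let $\mu$ be the law of a random path $X\in\Omega$ with
\begin{equation}\label{eq:hyp}
\E|X|_\infty^M<\infty,\qquad \E X(1)=0,\qquad \E X(1)^2=1 .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item \textbf{Dyadic kernels.} If $\Phi$ has dyadic kernels, and $\fE_j$ is formed from the cumulants of $X(1)$, then
\[
\E_{\mR^N[\mu]}[\Phi]=\sum_{j=0}^{M-2}2^{-Nj/2}\pp{\fE_j}{\Phi}+o(\lambda_M^N).
\]
\item \textbf{Smooth kernels.} If $\Phi$ has smooth kernels, then
\[
\E_{\mR^N[\mu]}[\Phi]=\E_{\mu_\infty}[\Phi]
+\sum_{j\ge1}\ \sum_{\ba^1,\dots,\ba^j}
\Bigl(\prod_{i=1}^jk_{\ba^i}\,\lambda_{w(\ba^i)}^N\Bigr)\fV_{\ba^1|\cdots|\ba^j}(\Phi)+o(\lambda_M^N).
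\]
The sum is over the finitely many tuples with $w(\ba^i)\ge3$ and $\sum_i(w(\ba^i)-2)\le M-2$. The numbers $k_\ba$ depend only on moments of $\mu$, and are given by the recursion \eqref{eq:k}.
\end{enumerate}
\end{theorem}

The order of the moment in \eqref{eq:hyp} cannot be lowered. Indeed, $\Phi(\w)=(1+\w(1)^2)^{M/2}$ is covered by both parts, and it is integrable under $\widetilde\mu_N$ only if $\E|\zeta|^M<\infty$. Some condition on the kernels is needed too. For $\Phi(\w)=\w(1/7)^2$, the error of the random walk equals $-2^{-N}x_N(1-x_N)$, where $x_N$ is the fractional part of $2^N/7$, and this coefficient oscillates with period three.

\introsec{Applications and limitations}

\paragraph{Random walks.}
Let $\zeta$ be centered, with unit variance and $\E\zeta^4<\infty$, and let $\Phi\in\mathcal C_4$ have smooth kernels. With the coefficients computed in Example~\ref{ex:walk}, Theorem~\ref{thm:moments} reads
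\begin{multline}\label{eq:walk}
\E_{\widetilde\mu_N}[\Phi]-\E_{\mu_\infty}[\Phi]
=2^{-N/2}\,\frac{\kappa_3}6\,\fV_{000}(\Phi)\\
+2^{-N}\Bigl(\frac{\kappa_4}{24}\fV_{0000}+\frac{\kappa_3^2}{36}\fV_{000|000}
+\frac{\fV_{01}-\fV_{10}}{12}\Bigr)(\Phi)+o(2^{-N}).
\end{multline}
The last mode has no counterpart in Theorem~\ref{thm:spec}, and its coefficient does not depend on $\zeta$. So, in contrast with the dyadic case, moment matching cannot in general improve the rate beyond $2^{-N}$. For $\Phi(\w)=\int_0^1\w^2$ one has $\varphi_2=2(1-t_2)$, and \eqref{eq:walk} gives $-2^{-N}/6$, which is the exact error.

\paragraph{Stochastic differential equations.}
Smooth functions of the solution of an equation with additive noise satisfy the hypotheses of Theorem~\ref{thm:moments}(ii); see Example~\ref{ex:sde}. The theorem then expands the weak error made by driving the equation with $\mR^N[\mu]$ in place of $\mu_\infty$.

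\paragraph{What is not covered.}
We do not treat nonsmooth observables such as the maximum, and we do not optimize the number of derivatives of $\Phi$. Nor do we construct the Gibbs measures discussed formally in \cite[Section~9]{CM}.

\introsec{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Theorems~\ref{thm:spec}, \ref{thm:global}, \ref{thm:smooth} and \ref{thm:moments} are proved in Sections~\ref{sec:spec}, \ref{sec:global}, \ref{sec:smooth} and \ref{sec:moments}, in that order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hida calculus}
Let $\one$ and $e_{j,k}$, for $j\ge0$ and $0\le k<2^j$, be the Haar basis of $L^2([0,1])$. Put $\alpha_j=(1+4^j)^{1/2}$. For $p\in\R$, the Hilbert space $\mS_p$ has the norm
\[
|h|_p^2=\alpha_{-1}^{2p}|(h,\one)|^2+\sum_{j,k}\alpha_j^{2p}|(h,e_{j,k})|^2 ,
\]
and $\mS=\bigcap_p\mS_p$. We also write $|\cdot|_p$ for the norm of the Hilbert tensor power $\mS_p^{\otimes n}$. The space $(\mS_p)$ consists of the chaos series $\sum_nI_n(f_n)$ with symmetric kernels for which the squared norm $\sum_nn!\,|f_n|_p^2$ is finite. Its dual is $(\mS_{-p})$, under the pairing $\pp U\Phi=\sum_nn!\,(u_n,f_n)$. All these spaces are taken complex, and the pairings are bilinear.

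A distribution $U$ is determined by its $S$-transform $SU(h)=\sum_n(u_n,h^{\otimes n})$, $h\in\mS$. The Wick product is defined by $S(U\diamond V)=SU\cdot SV$. We use the Potthoff--Streit theorem \cite{PS} in the quantitative form of \cite[Theorem~8.2]{Kuo}.

\begin{theorem}[Characterization theorem]\label{thm:PS}
For all $p,a\ge0$ there are $q$ and $C$ with the following property. Suppose that $f:\mS\to\CC$ is entire on every complex affine line and that $|f(h)|\le Ke^{a|h|_p^2}$. Then $f=SU$ for a unique $U\in(\mS)^*$, and $\|U\|_{-q}\le CK$.
\end{theorem}

\subsection{The RG operator and its iterates}
Throughout the paper,
\[
\eps=2^{-N/2},\qquad t_r=r\eps^2,\qquad\text{so that}\qquad\lambda_n^N=\eps^{n-2}.
\]
The index $r$ runs over $0,\dots,2^N-1$, and constants never depend on $N$ or $r$. Suppressing $N$ from the notation, define
\[
F_r\w(t)=\eps\,\w\bigl(((2^Nt-r)\vee0)\wedge1\bigr),\qquad
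K_rh(s)=\eps\,h(t_r+\eps^2s).
\]
By induction, $\mR^N[\mu]$ is the law of $\sum_rF_rX_r$, where the $X_r$ are independent with law $\mu$. For $N=1$, the operators $K_0,K_1$ are the operators $F^*,G^*$ of \cite{CM}.

We take the following facts from \cite[Sections~2 and 4--6]{CM}. The operator $\mL$ is bounded on each $(\mS_{-p})$, $p\geq0$, and is the transpose of an operator $\mL^*$ satisfying
\begin{equation}\label{eq:Lstar}
(\mL^*)^NI_n(f)=I_n\Bigl(\sum_rK_r^{\otimes n}f\Bigr).
\end{equation}
For $p>1/2$ one has $|h|_{L^\infty}\le C_p|h|_p$. Moreover $\fU_n$ lies in the $n$-th chaos of $(\mS_{-p})$, with $S\fU_n(h)=\int_0^1h^n$ and $\mL\fU_n=\lambda_n\fU_n$.

For $\w\in\Omega$ we have $|\int e_{j,k}\,d\w|\le4\cdot2^{j/2}|\w|_\infty$. Hence $\w\mapsto\dot\w$ is bounded from $\Omega$ to $\mS_{-2}$. A change of variables for smooth paths, followed by density, gives
\begin{equation}\label{eq:adj}
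\bigl(\tfrac{d}{dt}F_r\w,h\bigr)=(\dot\w,K_rh).
\end{equation}
Suppose that $\int e^{c|\w|_\infty^2}d\mu<\infty$ for some $c>0$. Following \cite[Section~8]{CM}, we then identify $\mu$ with the Hida distribution whose $S$-transform is $e^{-\frac12\int h^2}\int e^{(\dot\w,h)}d\mu(\w)$. From \eqref{eq:adj} and $\sum_r\int(K_rh)^2=\int h^2$ we obtain, for $U=\mu$,
\begin{equation}\label{eq:RS}
S\mR^N[U](h)=\prod_rSU(K_rh).
\end{equation}
For general $U\in(\mS)^*$ we take the case $N=1$ of \eqref{eq:RS} as the definition of $\mR[U]$. This is legitimate by Theorem~\ref{thm:PS}, and \eqref{eq:RS} follows for all $N$ by induction.

\section{Complete spectral theory of $\mL$}\label{sec:spec}

The proof rests on the fact that a test function is almost constant on each small dyadic interval. Let $Ph=(h,\one)\one$ and $Q=\mathrm{Id}-P$.

\begin{lemma}\label{lem:zoom}
Let $p>1/2$ and $h\in\mS_p$. With $C$ depending only on $p$,
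\begin{enumerate}[label=(\alph*)]
\item $\sum_r|QK_rh|_p^2\le2^p\eps^{4p}|h|_p^2$;
\item $|K_rh-\eps h(t)\one|_p\le C\eps^{2p}|h|_p$ for $t\in[t_r,t_{r+1})$;
\item $|K_rh|_p\le C\eps|h|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(K_rh,e_{j,k})=(h,e_{j+N,\,r2^j+k})$ and $\alpha_j^2\le2\eps^4\alpha_{j+N}^2$ for $j\ge0$. This gives (a).

Next, $PK_rh=\eps\bar h_r\one$, where $\bar h_r$ is the mean of $h$ on $[t_r,t_{r+1})$. On this interval, $h-\bar h_r$ is the part of the Haar series with levels $j\ge N$. At a given point at most one wavelet of each level is nonzero, so
\[
|h(t)-\bar h_r|\le\sum_{j\ge N}2^{j/2}2^{-jp}|h|_p\le C\eps^{2p-1}|h|_p .
\]
Together with (a) this proves (b). Part (c) follows from (b) and $|h|_{L^\infty}\le C|h|_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec} (ii)}
Put $V=U-\sum_{n\le M}c_n(U)\fU_n=\sum_nI_n(v_n)$. Then $\|V\|_{-p}\le C\|U\|_{-p}$, and the quantity to be estimated is $\|\mL^NV\|_{-p}$. Since $c_n(\fU_m)=\delta_{nm}$, we have $c_n(V)=0$ for $n\le M$. In particular $v_0=0$. The chaoses are orthogonal and invariant under $\mL$. By \eqref{eq:Lstar}, it is therefore enough to prove that
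\begin{equation}\label{eq:chaosbound}
\Bigl|\sum_r(v_n,K_r^{\otimes n}f)\Bigr|\le C\bigl(\eps^{M-1}+\eps^{2p-1}\bigr)|v_n|_{-p}|f|_p ,
\end{equation}
with $C$ independent of $n\ge1$. As $\mL$ is bounded, we may assume that $N$ is large enough that $C\eps\le1$ in Lemma~\ref{lem:zoom}(c).

\smallskip\emph{High chaoses.}
For $n>M$, the operator $\sum_rK_r^{\otimes n}$ has norm at most $\eps^{-2}(C\eps)^n\le C^{M+1}\eps^{M-1}$.

\smallskip\emph{Low chaoses.}
For $1\le n\le M$, the kernel $v_n$ vanishes on the range of $P^{\otimes n}$. So we may replace $K_r^{\otimes n}$ in \eqref{eq:chaosbound} by
\[
(\mathrm{Id}-P^{\otimes n})K_r^{\otimes n}=\sum_{i=1}^n(PK_r)^{\otimes(i-1)}\otimes QK_r\otimes K_r^{\otimes(n-i)} .
\]
Let $(QK_r)_i$ denote $QK_r$ acting in the $i$-th variable only. Expanding $f$ in an orthonormal basis in the other variables, Lemma~\ref{lem:zoom}(a) gives $\sum_r|(QK_r)_if|_p^2\le2^p\eps^{4p}|f|_p^2$. The other factors are contractions. By the Cauchy--Schwarz inequality in $r$, the left side of \eqref{eq:chaosbound} is at most $n\,2^{p/2}\eps^{2p-1}|v_n|_{-p}|f|_p$. \qed

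\subsection{Proof of Theorem \ref{thm:spec} (i) and (iii)}
Fix $p>1/2$ and choose $M$ with $\lambda_{M+1}\le\rho_p$. Since $K_r\one=\eps\one$, we have $c_n(\mL U)=\lambda_nc_n(U)$. Hence
\begin{equation}\label{eq:split}
(\mS_{-p})=\operatorname{span}\{\fU_0,\dots,\fU_M\}\oplus Y,\qquad Y=\bigcap_{n\le M}\ker c_n ,
\end{equation}
is a splitting into closed invariant subspaces. By part (ii), the spectral radius of $\mL|_Y$ is at most $\rho_p$. So the spectrum is contained in the set described in (iii), and it contains every $\lambda_n$.

For the disk, note that $F^*+G^*$ maps $e_{0,0}$ to $0$ and $e_{j+1,k}$ to $e_{j,\,k\bmod2^j}$. For $|z|<\rho_p$, the function
\[
h_z=\sum_{j\ge0}(z/2)^j\sum_ke_{j,k}
\]
has $|h_z|_p^2=\sum_j|z|^{2j}2^{-j}\alpha_j^{2p}<\infty$ and satisfies $(F^*+G^*)h_z=zh_z$. The range of $\mL-z$ therefore annihilates $I_1(h_z)\neq0$, so $\mL-z$ is not onto. The spectrum is closed, and (iii) follows.

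Now let $z\ne0$ and $U\in(\mS)^*$. Choose $p>1/2$ so large that $U\in(\mS_{-p})$ and $\rho_p<|z|$. In \eqref{eq:split}, the operator $\mL-z$ is invertible on $Y$, while on the first summand $\mL$ is diagonal with distinct eigenvalues. This proves all the assertions of (i) for $z\ne0$.

It remains to exclude the eigenvalue $0$. Suppose that $\mL U=0$ and let $g\in\mS$. The function $h(t)=\sqrt2\,g(2t\bmod1)$ lies in $\mS$, because its Haar coefficients are those of $g$, repeated twice and moved up one level. It satisfies $F^*h=G^*h=g$. Hence $0=S(\mL U)(h)=2SU(g)$, and so $U=0$. \qed

\section{Global dynamics of $\mR$}\label{sec:global}

\subsection{Proof of Theorem \ref{thm:global} (i)}
Choose $p\ge(M+1)/2$ with $U\in(\mS_{-p})$, and write $f=SU$. By Cauchy--Schwarz, $|f(h)|\le\|U\|_{-p}\,e^{|h|_p^2/2}$. Since $|u_n|_{-p}\le\|U\|_{-p}/\sqrt{n!}$, the function $f$ is Lipschitz on the unit ball of $\mS_p$. As $f(0)=1$, there is a smaller ball $B$ on which $|f-1|\le1/2$, and the principal logarithm $\log f$ is Lipschitz on $B$.

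For $h\in\mS$ put $x=1+|h|_p$. By Theorem~\ref{thm:PS} and \eqref{eq:RS}, it suffices to show that
\begin{equation}\label{eq:goal}
\Bigl|\prod_rf(K_rh)-\sum_{j=0}^{M-2}\eps^jS(\gamma_{\kappa_2}\diamond\fE_j)(h)\Bigr|\le C\eps^{M-1}e^{Cx^2},
\end{equation}
with $C$ independent of $h$ and $N$. Fix $c>0$ so small that $\eps x\le c$ forces all $K_rh$ and all $\eps h(t)\one$ to lie in $\frac12B$.

\smallskip\emph{Large fields: $\eps x>c$.}
Here $\eps^{-2}\le x^2/c^2$. By Lemma~\ref{lem:zoom}(c), the product in \eqref{eq:goal} has modulus at most $\|U\|_{-p}^{\eps^{-2}}e^{Cx^2}\le e^{C'x^2}$. The sum is also bounded by $Ce^{Cx^2}$. Multiplying these bounds by $(\eps x/c)^{M-1}\geq1$, and absorbing the power of $x$ into the exponential, gives \eqref{eq:goal}.

\smallskip\emph{Small fields: $\eps x\le c$.}
Let $L=\sum_r\log f(K_rh)$. We apply Lemma~\ref{lem:zoom}(b) and average over $t\in[t_r,t_{r+1})$, which gives
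\[
L=\eps^{-2}\int_0^1\log f(\eps h(t)\one)\,dt+O(\eps^{2p-2}x).
\]
Now use \eqref{eq:kappa}, $\kappa_1=0$ and $2p-2\ge M-1$. We obtain
\[
L=Z(\eps)+O(\eps^{M-1}x^{M+1}),\qquad
Z(\theta):=\frac{\kappa_2-1}2\int_0^1h^2+\sum_{m=3}^M\frac{\kappa_m}{m!}\theta^{m-2}\int_0^1h^m .
\]
Because $\eps x\le c$, the error term is $O(x^2)$, and $|Z(\theta)|\le Cx^2$ for $0\le\theta\le\eps$. Hence
\[
|e^L-e^{Z(\eps)}|\le C\eps^{M-1}x^{M+1}e^{Cx^2}.
\]
The derivatives of $Z$ on $[0,\eps]$ are $O(x^M)$, so the $(M-1)$-th derivative of $e^{Z}$ is bounded there by $Ce^{Cx^2}$. By \eqref{eq:E}, the $j$-th Taylor coefficient of $e^Z$ at $0$ is $S(\gamma_{\kappa_2}\diamond\fE_j)(h)$ for $j\le M-2$. Taylor's formula now gives \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:global} (ii)}
Let $U$ have unit mass. By \eqref{eq:RS}, $S\mR^N[U](z\one)=SU(\eps z\one)^{2^N}$, and so $c_1(\mR^N[U])=2^{N/2}\kappa_1$. The orbit therefore diverges if $\kappa_1\ne0$. If $\kappa_1=0$, it converges to $\gamma_{\kappa_2}$ by part (i). Since $\gamma_\kappa=\mu_\infty$ only for $\kappa=1$, this identifies the basin. It also shows that every fixed point of unit mass is some $\gamma_\kappa$. Conversely, each $\gamma_\kappa$ is fixed, by \eqref{eq:RS}.

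The map $\mR$ squares the mass, so any other fixed point $U$ has mass zero. Suppose that $U\ne0$, and let $n\ge1$ be the least index with $u_n\ne0$. Then $SU(zh)=O(z^n)$ as $z\to0$, for every $h$. The fixed-point equation improves this to $O(z^{2n})$, which forces $u_n=0$. This is a contradiction. \qed

\section{Observables with smooth kernels}\label{sec:smooth}

By Whitney's extension theorem, $C^\infty(\Sigma_n)$ is the space of restrictions of smooth functions on $\R^n$. We give it the topology of the $C^l$ norms. On the kernels $\varphi_n$, formula \eqref{eq:Lstar} reads
\begin{equation}\label{eq:Lsimplex}
(\mL^*)^N\varphi(s)=\eps^n\sum_r\varphi(t_r+\eps^2s_1,\dots,t_r+\eps^2s_n),\qquad s\in\Sigma_n .
\end{equation}
Thus $\mL^*$ acts continuously on each $C^\infty(\Sigma_n)$, and $\mL$ is defined on $\mathcal T^*$ by transposition.

\begin{example}\label{ex:sde}
Let $b:\R^d\to\R^d$ be smooth, with bounded derivatives of all positive orders, and let $x_0,\sigma\in\R^d$. Let $x$ solve
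\[
x_t=x_0+\int_0^tb(x_s)\,ds+\sigma\w(t).
\]
By Gronwall's inequality, $\w\mapsto x_1$ is smooth, with bounded derivatives of all positive orders. So $\Phi=\phi(x_1)$ is in $\mathcal C_M$ whenever $\phi$ and each of its derivatives are $O(1+|x|^M)$.

Let $P_t$ be the semigroup of the equation driven by $W$. Iterating the It\^o representation $\phi(x_t)=P_t\phi(x_0)+\int_0^t\partial_\sigma P_{t-s}\phi(x_s)\,dW_s$ gives the Veretennikov--Krylov formula \cite{VK}
\[
\varphi_n(t)=P_{t_1}\partial_\sigma P_{t_2-t_1}\partial_\sigma\cdots\partial_\sigma P_{1-t_n}\phi\,(x_0).
\]
The semigroup and its generator $\mathcal A$ preserve the smooth functions with polynomially bounded derivatives, and $\partial_tP_t=P_t\mathcal A$ on this class. Hence $\Phi$ has smooth kernels. This covers, for instance, $\phi\bigl(\w(1),\int_0^1V(t,\w(t))\,dt\bigr)$ when $V$ has bounded derivatives of all positive orders.
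\end{example}

\subsection{Proof of Theorem \ref{thm:smooth}}
The operator $\mL$ acts separately on each factor of $\mathcal T^*$, and it multiplies the zeroth factor by $2$. Fix $n\ge1$. For a word $\ba$ of length $n$, put $|\ba|=\sum_ia_i$, so that $w(\ba)=n+2|\ba|$. Differentiating \eqref{eq:Lsimplex} and integrating along the diagonal gives $\mL\fV_\ba=\lambda_{w(\ba)}\fV_\ba$.

Let $\mathcal P_k$ be the space of polynomials on $\Sigma_n$ of degree less than $k$. It is invariant under $\mL^*$. The value of $\fV_\ba$ on the monomial $s^{\mathbf b}/\mathbf b!$ is $1$ if $\mathbf b=\ba$, and it is $0$ unless $b_i\ge a_i$ for all $i$. So the $\fV_\ba$ with $|\ba|<k$ restrict to a basis of the dual of $\mathcal P_k$. In particular they are linearly independent, and
\[
C^\infty(\Sigma_n)'=\operatorname{span}\{\fV_\ba:|\ba|<k\}\oplus\mathcal P_k^\perp
\]
is an invariant splitting.

By Taylor's formula, each summand in \eqref{eq:Lsimplex} differs from an element of $\mathcal P_k$ by $O(\eps^{2k})$ in every $C^l$ norm. Hence, for $u\in\mathcal P_k^\perp$ and every $\varphi$,
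\[
(\mL^Nu,\varphi)=O(\eps^{n+2k-2})=O(\lambda_{n+2k}^N).
\]
Given $z\ne0$, choose $k$ with $\lambda_{n+2k}<|z|$. Then $\mL-z$ is injective on $\mathcal P_k^\perp$, and so are its powers. The kernel of any power of $\mL-z$ is therefore spanned by the $\fV_\ba$ with $\lambda_{w(\ba)}=z$.

On each $\mathcal P_k$, the operator $\mL^*$ is triangular with nonzero diagonal. Its range thus contains all polynomials, which are dense, and so $0$ is not an eigenvalue of $\mL$. Finally, words of weight $w$ correspond to compositions of $w$ into odd parts, and these are counted by the Fibonacci numbers. \qed

\section{Universality of corrections under finite moments}\label{sec:moments}

We assume \eqref{eq:hyp} throughout this section. We first show that, for every $\Phi\in\mathcal C_M$, only the first $M$ moments of $\mu$ and the chaoses of $\Phi$ of order at most $3(M-2)$ matter. The argument is a replacement scheme in the tradition of Lindeberg and Bergstr\"om; compare \cite{G81}. The difficulty here is that the mean and covariance of $X$ agree with those of $W$ only at time $1$. Each of the $\eps^{-2}$ replacements may then cost as much as $\eps$, so we must find cancellations between them.

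\subsection{Reduction to finitely many chaoses}
Let $\Omega_n$ be the symmetric part of the completed $n$-th projective tensor power of $\Omega$. Bounded symmetric $n$-linear forms act on $\Omega_n$ as continuous functionals, and the powers $\w^n$ span a dense subspace. The symmetrized product makes $\bigoplus_n\Omega_n$ a commutative graded algebra, on which $F_r$ acts as a homomorphism. For $x=\sum_nx_n$ in this algebra, put
\[
\partial_x\Phi(\w)=\sum_n\nabla^n\Phi(\w)[x_n],\qquad\text{so that}\qquad\partial_{xy}=\partial_x\partial_y .
\]
For $\theta\in[0,1]$ let $\mu^\theta=(1-\theta)\mu_\infty+\theta\mu$, and define
\[
\mathsf m^\theta=\sum_{n\le M}\frac1{n!}\int\w^n\,d\mu^\theta(\w),\qquad
v^\theta=\Bigl[\frac{\mathsf m^1-\mathsf m^0}{\mathsf m^\theta}\Bigr]_{\le M},\qquad u=v^0 .
\]
Here the quotient is a formal series, truncated at degree $M$. The tensor $v^\theta$ has no constant term, and its first two components are
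\begin{equation}\label{eq:v12}
v_1^\theta=\E X,\qquad v_2^\theta=\tfrac12\bigl(\E[X^2]-\E[W^2]\bigr)-\theta(\E X)^2 .
\end{equation}
Consider the following mutually commuting operators on $\mathcal C_M$:
\[
A_r^\theta\Phi(\w)=\int\Phi(\w+F_r\eta)\,d\mu^\theta(\eta),\qquad V_r^\theta=\partial_{F_rv^\theta}.
\]
We say that a family of operators $T$ is $O(\eps^k)$ if for every $j$ there are $j'$ and $C$ such that $\|T\Phi\|_{(j)}\le C\eps^k\|\Phi\|_{(j')}$. It is $o(\eps^k)$ if $C$ can be replaced by a sequence tending to zero as $N\to\infty$. Such bounds are always meant uniformly in $r$, in $\theta$, and in the index set $\Lambda\subset\{0,\dots,2^N-1\}$ below. Orders multiply under composition, and $\partial_{F_rx}=O(\eps^n)$ for $x\in\Omega_n$.

We shall use the elementary bound
\begin{equation}\label{eq:concat}
\Bigl|\sum_{r\in\Lambda}F_r\w_r\Bigr|_\infty\le\eps\max_r|\w_r|_\infty+\eps\max_k\Bigl|\sum_{r\in\Lambda,\ r<k}\w_r(1)\Bigr| .
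\end{equation}

\begin{lemma}\label{lem:onestep}
We have $\prod_{r\in\Lambda}A_r^\theta=O(1)$ and $R_r^\theta:=A_r^1-A_r^0-A_r^\theta V_r^\theta=o(\eps^M)$.
\end{lemma}

\begin{proof}
For the first claim, it is enough to bound the $M$-th moment of \eqref{eq:concat} when the $\w_r$ are independent with law $\mu^\theta$. The first term on the right has $M$-th moment $O(\eps^{M-2})$. The $\w_r(1)$ are centered, so the second term is bounded in $L^M$ by the Doob and Marcinkiewicz--Zygmund inequalities.

For the second claim we use
\[
\Bigl\|\nabla^l\Phi(\w+\eta)-\sum_{n\le M}\frac{\nabla^{l+n}\Phi(\w)[\eta^n]}{n!}\Bigr\|
\le C\|\Phi\|_{(l+M+1)}(1+|\w|_\infty)^M|\eta|_\infty^M\min(1,|\eta|_\infty).
\]
This is Taylor's formula when $|\eta|_\infty\le1$, and it holds term by term when $|\eta|_\infty>1$. Since $|F_r\eta|_\infty=\eps|\eta|_\infty$, dominated convergence gives $A_r^\theta=\partial_{F_r\mathsf m^\theta}+o(\eps^M)$. Finally, $\mathsf m^1-\mathsf m^0-\mathsf m^\theta v^\theta$ has only components of degree greater than $M$, and these contribute $O(\eps^{M+1})$.
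\end{proof}

The next lemma provides the cancellation. Let $\mathsf e_j$ denote the $j$-th elementary symmetric polynomial.

\begin{lemma}\label{lem:cancel}
Fix $j$ and $n$, and let $x$ be the component of degree $n$ of $\mathsf e_j((F_rv^\theta)_{r\in\Lambda})$. Then $\partial_x=O(\eps^{\max(j,\,n-2j)})$.
\end{lemma}

\begin{proof}
There are at most $\eps^{-2j}$ terms in $\mathsf e_j$, which gives the bound $O(\eps^{n-2j})$. For the bound $O(\eps^j)$ we use Newton's identities. They reduce the claim to showing that, for every $i\ge1$ and every homogeneous component $y$ of $(v^\theta)^i$,
\begin{equation}\label{eq:power}
\sum_{r\in\Lambda}\partial_{F_ry}=O(\eps^i).
\end{equation}
If $y$ has degree at least $i+2$, this again follows by counting terms. The remaining components are $(v_1^\theta)^i$ and $i(v_1^\theta)^{i-1}v_2^\theta$.

Call a path a \emph{bridge} if it vanishes at time $1$. By \eqref{eq:hyp}, $\E X$ is a bridge. With $\iota(t)=t$, we have
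\[
\w^2-\w(1)^2\iota^2=(\w-\w(1)\iota)(\w+\w(1)\iota),
\]
and the first factor is a bridge. Since $\E X(1)^2=\E W(1)^2$, formula \eqref{eq:v12} shows that $v_2^\theta$ is a combination of expectations of products of a bridge and a path, with integrable norms. So it suffices to prove the following. Let $\w_1,\dots,\w_i$ be bridges, let $l\in\{i,i+1\}$, and let $T$ be a bounded $l$-linear form on $\Omega$. Then
\begin{equation}\label{eq:diag}
\Bigl|\sum_{r\in\Lambda}T[F_r\w_1,\dots,F_r\w_l]\Bigr|\le3\eps^i\|T\|\prod_{k\le l}|\w_k|_\infty .
\end{equation}
Indeed, \eqref{eq:power} follows by taking for $T$ a derivative of $\Phi$ with its other arguments frozen.

To prove \eqref{eq:diag} we use the standard extraction of a diagonal by random signs. Let $\tau_{k,r}$, for $k<l$ and $r\in\Lambda$, be independent symmetric signs, and put $\tau_{l,r}=\prod_{k<l}\tau_{k,r}$. The sum in \eqref{eq:diag} equals
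\[
\E\,T\Bigl[\sum_{r\in\Lambda}\tau_{1,r}F_r\w_1,\ \dots,\ \sum_{r\in\Lambda}\tau_{l,r}F_r\w_l\Bigr].
\]
By \eqref{eq:concat}, for $k\le i$ the $k$-th argument has norm at most $\eps|\w_k|_\infty$, whatever the signs. If $l=i+1$, the signs $\tau_{l,r}$ are symmetric and independent in $r$. By \eqref{eq:concat} and Doob's inequality, the last argument then has expected norm at most $3|\w_l|_\infty$.
\end{proof}

\begin{proposition}[Reduction]\label{prop:reduction}
Let $\Phi\in\mathcal C_M$ and $T_n=\E\,\nabla^n\Phi(W)$. Let $u^{(N)}_n$ be the component of degree $n$ of $u^{(N)}=\prod_r(1+F_ru)$. Then
\[
\E_{\mR^N[\mu]}[\Phi]=\sum_{n\le3(M-2)}T_n\bigl[u_n^{(N)}\bigr]+o(\eps^{M-2}).
\]
\end{proposition}

\begin{proof}
The polynomial $\psi(\theta)=(\prod_rA_r^\theta\Phi)(0)$ satisfies $\psi(1)=\E_{\mR^N[\mu]}[\Phi]$. The operator $A_r^\theta$ is affine in $\theta$, with derivative $A_r^\theta V_r^\theta+R_r^\theta$. Differentiate $j$ times, and sort the terms by the set $J$ of indices that carry a factor $R_r^\theta$:
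\[
\frac{\psi^{(j)}(\theta)}{j!}=\sum_{|J|\le j}\Bigl(\prod_{r\in J}R_r^\theta\prod_{r\notin J}A_r^\theta\;\mathsf e_{j-|J|}\bigl((V_r^\theta)_{r\notin J}\bigr)\Phi\Bigr)(0).
\]
For $l\ge1$ there are at most $\eps^{-2l}$ sets $J$ of size $l$. By Lemmas~\ref{lem:onestep} and \ref{lem:cancel}, each contributes $o(\eps^{Ml})$. Hence the nonempty sets contribute $o(\eps^{M-2})$ in total. The empty set contributes $O(\eps^j)$.

In particular, $\psi^{(M-1)}=o(\eps^{M-2})$ uniformly on $[0,1]$. Taylor's formula at $\theta=0$, together with $\mR^N[\mu_\infty]=\mu_\infty$, gives
\[
\psi(1)=\sum_{j\le M-2}\sum_nT_n[x_{j,n}]+o(\eps^{M-2}),
\]
where $x_{j,n}$ is the component of degree $n$ of $\mathsf e_j((F_ru)_r)$. It vanishes unless $j\le n\le Mj$, and $u^{(N)}_n=\sum_jx_{j,n}$.

It remains to exchange the condition $j\le M-2$ for the condition $n\le3(M-2)$. A bounded number of nonzero terms satisfy exactly one of the two. Each of them has $\max(j,n-2j)\ge M-1$, so it is $O(\eps^{M-1})$ by Lemma~\ref{lem:cancel}.
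\end{proof}

The forms $T_n$ are determined by the chaos kernels, through Stroock's formula \cite{Stroock}. Indeed, for piecewise $C^1$ paths $\w$, the Cameron--Martin formula gives $\E\Phi(W+z\w)=\sum_nz^n(\dot\w^{\otimes n},f_n)$. Therefore
\begin{equation}\label{eq:stroock}
T_n[\w^n/n!]=(\dot\w^{\otimes n},f_n)=\int_{\Sigma_n}\varphi_n(t)\,d\w(t_1)\cdots d\w(t_n).
\end{equation}

\subsection{Proof of Theorem \ref{thm:moments} (i)}
Differentiation induces bounded maps $\Omega_n\to\mS_{-2}^{\hat\otimes n}$, written $x_n\mapsto\dot x_n$. The map $\mathcal Jx=\sum_nI_n(\dot x_n)$ takes products to Wick products, and $S\mathcal J(F_rx)(h)=S\mathcal Jx(K_rh)$ by \eqref{eq:adj}. So $U=\mathcal J(1+u)$ is a Hida distribution of unit mass, and $\mR^N[U]=\mathcal Ju^{(N)}$. Since $1+u=[\mathsf m^1/\mathsf m^0]_{\le M}$, we have
\[
SU(z\one)=e^{-z^2/2}\sum_{n\le M}\E[X(1)^n]\frac{z^n}{n!}+O(z^{M+1}).
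\]
Thus $\kappa_1(U),\dots,\kappa_M(U)$ are the cumulants of $X(1)$.

If $\Phi$ has dyadic kernels, then \eqref{eq:stroock} and density give $T_n[x_n]=n!\,(\dot x_n,f_n)$ on $\Omega_n$. The sum in Proposition~\ref{prop:reduction} is therefore $\pp{\mR^N[U]}{\Phi'}$, where
\[
\Phi'=\sum_{n\le3(M-2)}I_n(f_n)\in(\mS).
\]
Now apply Theorem~\ref{thm:global}(i), and note that $\pp{\fE_j}{\Phi'}=\pp{\fE_j}{\Phi}$ for $j\le M-2$. \qed

\subsection{Proof of Theorem \ref{thm:moments} (ii)}
We first show that iterated integrals of a scalar path are continuous in the uniform norm. This is the mechanism behind the Doss--Sussmann approach to equations with one noise \cite{Sussmann}.

\begin{lemma}\label{lem:iterated}
For $h_1,\dots,h_n\in C^1([0,1])$ and piecewise $C^1$ paths $\w\in\Omega$,
\[
\Bigl|\int_{\Sigma_n}h_1(t_1)\cdots h_n(t_n)\,d\w(t_1)\cdots d\w(t_n)\Bigr|\le C_n|\w|_\infty^n\prod_i|h_i|_{C^1}.
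\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that all the norms on the right equal one. We claim that the $k$-fold iterated integral up to time $t$ has the form $\sum_{l\le k}b_l(t)\w(t)^l$, with $|b_l|_{C^1}\le C_k$. This is clear for $k=0$. The induction step is the identity
\[
(l+1)\int_0^tb_lh_{k+1}\,\w^l\,d\w=(b_lh_{k+1})(t)\,\w(t)^{l+1}-\int_0^t(b_lh_{k+1})'\,\w^{l+1}\,ds ,
\]
in which the last integral is bounded in $C^1$ as a function of $t$.
\end{proof}

By polarization and density, there is a bounded multilinear map $[x;h_1,\dots,h_n]$ on $\Omega_n\times(C^1)^n$ whose value at $x=\w^n/n!$ is the integral in the lemma. It extends entrywise to matrix-valued $h_i$, multiplied in the given order. For a matrix-valued function $H$, put
\[
\mathbf S(x;H)=x_0\,\mathrm{Id}+\sum_{n\geq1}[x_n;H,\dots,H].
\]
Then, for any tensors $x^{(r)}$,
\begin{equation}\label{eq:chen}
\mathbf S\Bigl(\prod_rF_rx^{(r)};H\Bigr)=\prod_r\mathbf S\bigl(x^{(r)};K_rH\bigr),
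\end{equation}
where matrix products are ordered by increasing $r$. This is Chen's identity \cite{Chen}. To verify it, split the iterated integrals of $\sum_rF_r\w_r$ according to the number $n_r$ of times falling in $[t_r,t_{r+1})$. Comparing the parts of degree $n_r$ in each $\w_r$ gives \eqref{eq:chen} for $x^{(r)}=\w_r^{n_r}/n_r!$. The general case follows by linearity and continuity.

\smallskip\emph{The coefficients.}
Let $y_0,y_1,\dots$ be noncommuting variables, and write $y_\ba=y_{a_1}\cdots y_{a_n}$. Define
\[
g=1+\sum_{w(\ba)\le M}g_\ba y_\ba,\qquad
g_\ba=\Bigl[u_n;\frac{s^{a_1}}{a_1!},\dots,\frac{s^{a_n}}{a_n!}\Bigr].
\]
The only words of weight at most $2$ are $0$ and $00$. By \eqref{eq:v12} and \eqref{eq:hyp},
\[
g_0=\E X(1)=0,\qquad g_{00}=\tfrac12\bigl(\E X(1)^2-1\bigr)=0 .
\]
Let $D$ be the derivation with $Dy_a=y_{a+1}$; it raises the weight by $2$. We define $k=\sum_{3\le w(\ba)\le M}k_\ba y_\ba$ by requiring that
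\begin{equation}\label{eq:k}
1+\sum_{j\ge1}\int_{\Sigma_j}(e^{s_1D}k)\cdots(e^{s_jD}k)\,ds=g
\qquad\text{up to words of weight}>M .
\end{equation}
The coefficient of $y_\ba$ on the left is $k_\ba$ plus a polynomial in coefficients of smaller weight. So \eqref{eq:k} has a unique solution, and $k_\ba=g_\ba$ for the weights $3$ and $4$.

This construction follows the idea of backward error analysis \cite{DF}: we look for a differential equation whose flow reproduces one step of the concatenation. The use of expected iterated integrals to measure the error of one step is familiar from cubature on Wiener space \cite{LV}.

\smallskip\emph{One step.}
Let $H$ be a smooth matrix-valued function. In this step and the next, constants depend on $H$ only through its size and a bound on $|H|_{C^{M+1}}$. For a polynomial $q$ in the $y_a$, let $q\langle t\rangle$ be the matrix obtained by substituting $y_a=\eps^{2a+1}H^{(a)}(t)$. A word of weight $w$ then becomes $O(\eps^w)$. Taylor's formula gives, in the $C^1$ norm,
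\[
K_rH(s)=\sum_{a\le M}y_a\langle t_r\rangle\frac{s^a}{a!}+O(\eps^{M+1}).
\]
By multilinearity and Lemma~\ref{lem:iterated},
\begin{equation}\label{eq:step1}
\mathbf S(1+u;K_rH)=g\langle t_r\rangle+O(\eps^{M+1}).
\end{equation}
Let $Y_r$ be the propagator over $[t_r,t_{r+1}]$ of the equation $Y'=\eps^{-2}\,Y\,k\langle t\rangle$, that is,
\[
Y_r=\mathrm{Id}+\sum_{j\ge1}\int_{\Sigma_j}k\langle t_r+\eps^2s_1\rangle\cdots k\langle t_r+\eps^2s_j\rangle\,ds .
\]
For every polynomial $q$ we have $\frac d{ds}\,q\langle t_r+\eps^2s\rangle=(Dq)\langle t_r+\eps^2s\rangle$. Hence $k\langle t_r+\eps^2s\rangle$ agrees, up to $O(\eps^{M+1})$, with the part of weight at most $M$ of $e^{sD}k$, evaluated at $t_r$. By \eqref{eq:k},
\begin{equation}\label{eq:step2}
Y_r=g\langle t_r\rangle+O(\eps^{M+1}).
\end{equation}

\smallskip\emph{All steps.}
The matrices in \eqref{eq:step1} and \eqref{eq:step2} are $\mathrm{Id}+O(\eps^3)$. So any product of at most $\eps^{-2}$ of them is bounded. A telescoping sum and \eqref{eq:chen} give
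\begin{equation}\label{eq:allsteps}
\mathbf S(u^{(N)};H)=\prod_rY_r+O(\eps^{M-1})
=\mathrm{Id}+\sum_{j\ge1}\eps^{-2j}\int_{\Sigma_j}k\langle s_1\rangle\cdots k\langle s_j\rangle\,ds+O(\eps^{M-1}).
\end{equation}
Now take $H=\sum_{i=1}^nh_iE_{i-1,i}$, where the $E_{i-1,i}$ are matrix units with indices in $\{0,\dots,n\}$. The $(0,n)$ entry of \eqref{eq:allsteps} involves only products of exactly $n$ factors $H^{(a)}$. Write $\fV(\varphi)$ for \eqref{eq:V} evaluated on a kernel $\varphi$. Then this entry reads
\begin{multline}\label{eq:entry}
[u_n^{(N)};h_1,\dots,h_n]=\sum_{j\geq1}\ \sum_{\ba^1,\dots,\ba^j}\Bigl(\prod_{i=1}^jk_{\ba^i}\eps^{w(\ba^i)-2}\Bigr)\fV_{\ba^1|\cdots|\ba^j}(h_1\otimes\dots\otimes h_n)\\
+O\Bigl(\eps^{M-1}\prod_{i=1}^n|h_i|_{C^{M+1}}\Bigr).
\end{multline}
The sum is over tuples of total length $n$ with $3\le w(\ba^i)\le M$. The form of the error follows by normalizing the $h_i$, since the other terms are linear in each of them.

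\smallskip\emph{General kernels.}
Extend $\varphi_n$ to a smooth function on $\R^n$ that is $2\pi$-periodic in each variable. Its Fourier series writes it as a sum of products $e^{i\xi_1t_1}\cdots e^{i\xi_nt_n}$ with rapidly decreasing coefficients. The bounds in Lemma~\ref{lem:iterated} and in \eqref{eq:entry} grow only polynomially in $\xi$. So we may sum \eqref{eq:entry} against the Fourier coefficients. By \eqref{eq:stroock} and density, the left side becomes $T_n[u_n^{(N)}]$, and the error remains $O(\eps^{M-1})$.

Insert the result into Proposition~\ref{prop:reduction}. The term $n=0$ is $\E_{\mu_\infty}[\Phi]$. Tuples with $\sum_i(w(\ba^i)-2)>M-2$ contribute $O(\eps^{M-1})$. Every tuple with $\sum_i(w(\ba^i)-2)\le M-2$ does occur, because its weights are at most $M$ and its total length is at most
\[
\sum_iw(\ba^i)\le3\sum_i\bigl(w(\ba^i)-2\bigr)\le3(M-2).
\]
Since $\eps^{w-2}=\lambda_w^N$, the proof is complete. \qed

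\begin{example}[The first coefficients]\label{ex:walk}
Let $M\geq4$. The words of weight $3$ are $000$ and $1$, and those of weight $4$ are $0000$, $01$ and $10$. Since $[\w^n;\one,\dots,\one]=\w(1)^n$, we get $k_{000}=\kappa_3/6$ and $k_{0000}=\kappa_4/24$. Integration by parts and \eqref{eq:v12} give
\[
k_1=-\E\int_0^1X(t)\,dt,\qquad
k_{01}=\frac14-\frac12\,\E\int_0^1X(t)^2\,dt,
\]
\[
k_{01}+k_{10}=\frac12-\E\Bigl[X(1)\int_0^1X(t)\,dt\Bigr].
\]
For $X(t)=\zeta t$ this yields $k_1=0$ and $k_{01}=-k_{10}=1/12$, which proves \eqref{eq:walk}.
\end{example}

\begin{thebibliography}{99}
\bibitem{Sinai} Ya.~G. Sinai. \emph{Probability Theory: An Introductory Course}. Springer, 1992.
\bibitem{Jona} G. Jona-Lasinio. Renormalization group and probability theory. \emph{Phys. Rep.} 352, 2001.
\bibitem{CM} A.~L.~P. Considera and A.~A. Mailybaev. Renormalization group on Wiener space: spectral theory and universality. arXiv:2609.06183, 2026.
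\bibitem{G81} F. G\"otze. On Edgeworth expansions in Banach spaces. \emph{Ann. Probab.} 9:852--859, 1981.
\bibitem{G85} F. G\"otze. Asymptotic expansions in functional limit theorems. \emph{J. Multivariate Anal.} 16, 1985.
\bibitem{Barbour} A.~D. Barbour. Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} 84:297--322, 1990.
\bibitem{Wentzell} A.~D. Wentzell. Asymptotic expansions in limit theorems for stochastic processes. II. \emph{Probab. Theory Related Fields} 113:255--271, 1999.
\bibitem{CD} L. Coutin and L. Decreusefond. Higher order expansions via Stein method. arXiv:1405.0235, 2014.
\bibitem{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8, 1990.
\bibitem{AT} I. Antoniou and S. Tasaki. Spectral decomposition of the R\'enyi map. \emph{J. Phys. A} 26, 1993.
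\bibitem{CII} H. Chiba, M. Ikeda and I. Ishikawa. Generalized eigenvalues of the Perron--Frobenius operators of symbolic dynamical systems. arXiv:2106.12087, 2021.
\bibitem{LS} A. Lanconelli and A.~I. Stan. A note on a local limit theorem for Wiener space valued random variables. arXiv:1503.06576, 2015.
\bibitem{Wegner} F.~J. Wegner. Corrections to scaling laws. \emph{Phys. Rev. B} 5, 1972.
\bibitem{PS} J. Potthoff and L. Streit. A characterization of Hida distributions. \emph{J. Funct. Anal.} 101, 1991.
\bibitem{Kuo} H.-H. Kuo. \emph{White Noise Distribution Theory}. CRC Press, 1996.
\bibitem{VK} A.~Yu. Veretennikov and N.~V. Krylov. On explicit formulas for solutions of stochastic equations. \emph{Math. USSR Sb.} 29, 1976.
\bibitem{Stroock} D.~W. Stroock. Homogeneous chaos revisited. In \emph{S\'eminaire de Probabilit\'es XXI}. Springer, 1987.
\bibitem{Sussmann} H.~J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6, 1978.
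\bibitem{Chen} K.-T. Chen. Iterated integrals and exponential homomorphisms. \emph{Proc. London Math. Soc.} (3) 4, 1954.
\bibitem{DF} A. Debussche and E. Faou. Weak backward error analysis for SDEs. \emph{SIAM J. Numer. Anal.} 50, 2012.
\bibitem{LV} T. Lyons and N. Victoir. Cubature on Wiener space. \emph{Proc. R. Soc. Lond. A} 460, 2004.
\end{thebibliography}

\end{document}
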